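\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1:}}
\newcommand{\pclaim}[1]{\noindent{\bf Proof of Claim #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\def\J{{\mathcal J}}

\begin{document}
\title{Tight Bounds for Packing and Covering Immersions of Every Graph in 4-Edge-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Liu proved that for every graph $H$ there is a function $f$ such that each 4-edge-connected graph has either $k$ edge-disjoint $H$-immersions or a set of at most $f(k)$ edges meeting all of them.
We determine the order of the optimal $f$ for every graph $H$ with an edge: it is $\Theta(k)$ if $H$ is a forest, and $\Theta(k\log k)$ otherwise.
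The upper bounds hold in all graphs with no edge-cut of order exactly three, and in particular in Eulerian graphs.
\end{abstract}

\section{Introduction}

All graphs here are finite, and loops and parallel edges are allowed.
A class of graphs has the Erd\H{o}s-P\'osa property if every graph without $k$ disjoint subgraphs from the class has at most $f(k)$ vertices meeting all such subgraphs.
Once such a function is known to exist, the next question is how fast it must grow.
For cycles, Erd\H{o}s and P\'osa \cite{ep} showed that the answer is $\Theta(k\log k)$.
Robertson and Seymour \cite{rs5} proved the property for the graphs containing a fixed planar graph $H$ as a minor.
There the answer is $\Theta(k)$ if $H$ is a forest, by Fiorini, Joret and Wood \cite{fjw}, and $\Theta(k\log k)$ otherwise, by Cames van Batenburg, Huynh, Joret and Raymond \cite{chjr}.

We answer the same question for immersions.
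An {\em $H$-immersion} in $G$ maps the vertices of $H$ to distinct {\em branch vertices} of $G$, and the edges of $H$ to pairwise edge-disjoint paths joining the corresponding branch vertices.
A loop is mapped to a cycle through its branch vertex.
Allowing nonempty trails in place of paths and cycles gives the same containment relation, and this relation is transitive.
Let $\tau_H(G)$ be the least size of a set $Z\subseteq E(G)$ such that $G-Z$ has no $H$-immersion.

Liu \cite{liu} proved that $\tau_H(G)$ is bounded in terms of $H$ and $k$ whenever $G$ has no $k$ edge-disjoint $H$-immersions and all components of $G$ are 4-edge-connected.
The case of complete $H$ is also due to Kakimura and Kawarabayashi, and the statement fails for 3-edge-connected graphs; see \cite{liu}.
Liu's bound comes from several nested recursions, and we know of no published polynomial bound for general $H$.
For connected planar subcubic $H$, Giannopoulou, Kwon, Raymond and Thilikos \cite{gkrt} gave a polynomial bound in all host graphs.

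Call a graph {\em 3-cut-free} if it has no edge-cut of order exactly three.
This includes Eulerian graphs and graphs whose components are 4-edge-connected.

\begin{theorem}\label{main}
For every graph $H$ there is a constant $c$ such that, for every $k\ge1$, every 3-cut-free graph $G$ without $k$ edge-disjoint $H$-immersions satisfies
\[
\tau_H(G)\le\begin{cases} ck&\text{if $H$ is a forest},\\ ck\log(k+1)&\text{otherwise.}\end{cases}
\]
If $H$ has an edge, then the order of this bound in $k$ is optimal, even for $\lambda$-edge-connected graphs $G$ with any fixed $\lambda\ge4$.
\end{theorem}

We obtain no explicit value of $c$, because the proof uses well-quasi-ordering.
Liu's qualitative theorem also allows edge-cuts formed by three parallel edges; we do not treat that variant.

Doubling every edge of a graph makes it 3-cut-free.
So we also get the following quantitative form of \cite[Theorem 1.2]{liu}.

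\begin{corollary}
Let $2G$ be obtained from an arbitrary graph $G$ by doubling every edge.
Either $2G$ has $k$ edge-disjoint $H$-immersions, or there is $Z\subseteq E(G)$, of size at most the bound in Theorem \ref{main}, such that $2(G-Z)$ has no $H$-immersion.
\end{corollary}

The upper bounds follow from the next two theorems.
In both, $H$ has no isolated vertices.

\begin{theorem}\label{witness}
For every $H$ there is $C$ such that, for every $n\ge1$, every 3-cut-free graph $G$ with $\tau_H(G)\ge Cn$ contains an immersion of a graph $F$ with $|E(F)|\le Cn$ and $\tau_H(F)\ge n$.
\end{theorem}

\begin{theorem}\label{small}
For every $H$ and $\varepsilon>0$ there is $C$ such that, for every $N\ge2$, every graph $F$ with $|E(F)|\le N$ and $\tau_H(F)\ge\varepsilon N$ has an $H$-immersion with at most $C\log N$ edges.
If $H$ is a forest, it has one with at most $C$ edges.
\end{theorem}

The closest predecessor of Theorem \ref{witness} is the linear bound on obstructions of Giannopoulou, Pilipczuk, Raymond, Thilikos and Wrochna \cite{gprtw}.
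It applies to families of connected graphs that contain a planar subcubic graph.

\subsection{Overview of this paper}

\subsubsection{Ingredient 1: thorns and reductions}
Section \ref{sec:thorns} shows that a well-linked set without edge-cuts of order three contains thorns, in the sense of \cite{liu}, of polynomial order.
Thorns allow paths to cross.
Section \ref{sec:red} shrinks a graph by immersion while keeping prescribed flows or paths.

\subsubsection{Ingredient 2: separating flows}
Section \ref{sec:layers} is the heart of the proof.
It shows that boundedly many flows of value $t$ in a 3-cut-free graph can be carried, with constant congestion, by an immersed graph with $O(t)$ edges.
The flows are moved into almost edge-disjoint random subgraphs, each of which approximates every cut between the terminals.

\subsubsection{Ingredient 3: stumps}
Removing the middle of each long path of an immersion leaves a graph of bounded size, which we call a stump.
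Section \ref{sec:witness} certifies that $\tau_H$ is large by boundedly many flows between components of stumps, and deduces Theorem \ref{witness}.
Section \ref{sec:small} completes a stump cheaply, using other stumps as connectors, and proves Theorem \ref{small}.
Theorem \ref{main} is proved in Section \ref{sec:ep}.

\subsection{Notations}
We write $[r]=\{1,\dots,r\}$ and $\|G\|=|V(G)|+|E(G)|$.
For $X\subseteq V(G)$, the {\em cut} $\delta(X)$ is the set of edges with one end in $X$ and one outside, and its size is its {\em order}.
The number of edges with at least one end in $X$ is $e(X)$.
We call $X$ {\em connected} if $G[X]$ is connected.
A {\em bond} is a minimal nonempty cut.
Its two {\em sides} are connected and partition a component of $G$.
Every cut is a disjoint union of bonds.
Functions on vertices or edges are extended to sets by summation.

We write $F\preceq_R G$ if $R$ is a subgraph of both $F$ and $G$, and some $F$-immersion in $G$ is the identity on $R$.

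A {\em demand} is a function $d:V(G)\to\mathbb Z$.
It is {\em routable with congestion $K$} if some flow of absolute value at most $K$ on each edge has net outflow $d(v)$ at each vertex $v$.
Equivalently, $|d(X)|\le K|\delta(X)|$ for all $X$.
For integral $K$ the flow can be chosen integral.

A {\em $K_q$-thorns} consists of $q$ edge-disjoint connected subgraphs, each with an edge, any two of which share a vertex.
This is the same as a $K_q$-minor in the line graph.
A {\em separation} is a pair $(A,B)$ of vertex sets covering the graph with no edge between $A-B$ and $B-A$; its order is $|A\cap B|$.

\section{Linked sets and thorns}\label{sec:thorns}

Let $w$ give nonnegative integer weights to the vertices of $G$, and let $Z\subseteq V(G)$.
The {\em induced weight} of $v\in Z$ is $w(v)$ plus the number of edges of $\delta(Z)$ at $v$.
The total induced weight is $\omega(Z)=w(Z)+|\delta(Z)|$.
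For $0<\gamma\le1/12$, we call $Z$ {\em $\gamma$-linked} if every cut of $G[Z]$, of order $b$ say, has a side of induced weight at most $(b/\gamma)^{3/2}$.
We call such a side {\em light}.
Put $\Psi(x)=x-6\gamma x^{2/3}$.
The next lemma is a form of the usual well-linked decomposition; compare \cite{chu}.

\begin{lemma}\label{split}
If $Z$ is not $\gamma$-linked, then it has a partition $\{Z_1,Z_2\}$ with $\omega(Z_i)\le\omega(Z)$ and $\Psi(\omega(Z_1))+\Psi(\omega(Z_2))<\Psi(\omega(Z))$.
Consequently, $V(G)$ has a partition into connected $\frac1{12}$-linked sets $Z$ with $\sum_Z\omega(Z)\le2w(V(G))$.
\end{lemma}

\begin{proof}
Take a cut of $G[Z]$ whose sides have induced weights $x\le y$ and whose order is $b<\gamma x^{2/3}$.
The new values of $\omega$ are $x+b$ and $y+b$.
Since $x^{2/3}+y^{2/3}-(x+y)^{2/3}\ge x^{2/3}/3$, the sum of the values of $\Psi$ changes by at most $2b-2\gamma x^{2/3}<0$.
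For the second statement, take a partition minimizing $\sum\Psi(\omega(Z))$, split its parts into components, and use $x/2\le\Psi(x)\le x$ for integers $x\ge0$.
\end{proof}

We use two results on graphs $L$ with no $K_q$-minor.
Gorsky, Stamoulis, Thilikos and Wiederrecht \cite{gstw} proved that if $L$ also has no $\rho\times\rho$ grid minor, then its tree-width is $O(q^2\rho+q^{2304})$.
Kawarabayashi, Thomas and Wollan \cite{ktw} proved that if $L$ has a $49152q^{24}(40q^2+\rho)$-wall, then $L-A$ has a flat $\rho$-wall $U$ for some set $A$ of at most $12288q^{24}$ vertices.
We need the following consequence of flatness.
There is a separation $(P,Q)$ of $L-A$ with $V(U)\subseteq Q$, such that $\Omega=P\cap Q$ lies on the outer cycle of $U$ and contains its pegs (the vertices of degree two before subdivision), and $L[Q]$ has no two disjoint paths whose four ends lie in $\Omega$ and alternate on that cycle.

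\begin{lemma}\label{thorns}
There is an absolute integer $c_0$ with the following property.
Let $q\ge2$, and let $Z$ be $\gamma$-linked with $\gamma\,\omega(Z)^{1/6}\ge q^{c_0}$.
Suppose that every vertex of $Z$ has induced weight at most $\omega(Z)/2$, and that no $X\subseteq Z$ with $w(X)=0$ has $|\delta(X)|=3$.
Then $G[Z]$ contains a $K_q$-thorns.
\end{lemma}

\begin{proof}
Replace $G$ by $G[Z]$ and $w$ by the induced weights, and write $\omega=\omega(Z)$.
Suppose that the line graph $L$ of $G$ has no $K_q$-minor.
In a tree-decomposition of $L$, assign each non-isolated vertex of $G$ to a bag containing all its edges.
Deleting from $G$ the edges in a weighted centroid bag leaves components of weight at most $\omega/2$.
These can be grouped into two sets of weight at least $\omega/3$.
So $L$ has tree-width at least $\gamma(\omega/3)^{2/3}-1\ge q^{c_0}\sqrt\omega/3-1$.
We obtain $A,U,P,Q,\Omega$ as above, and by taking $c_0$ large we can make $\rho^2/(\omega+2|A|)$ exceed any absolute constant.

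There is an absolute constant $c_1$ such that deleting at most three vertices from $U$ leaves a component containing a peg and all but $c_1$ of the cubic vertices of $U$.
Consider the cubic vertices $x$ of $U$, off the outer cycle, from which three paths of $U$ start that are otherwise disjoint and each contain more than $c_1+1$ cubic vertices.
Their number is at least a constant times $\rho^2$.
Each such $x$ is an edge of $G$.
Let $v_x$ be an end of $x$ incident with two of the three neighbors of $x$ in $U$.

The edges of $G-A$ at $v_x$ form a clique of $L[Q]$.
Four disjoint paths from this clique to $\Omega$ would give two disjoint paths with alternating ends.
So at most three vertices separate the clique from $\Omega$ in $L-A$.
Delete the corresponding edges from $G-A$, and let $X_x$ be the vertex set of the component containing $v_x$.
Then $|\delta_{G-A}(X_x)|\le3$, and at most $c_1$ cubic vertices of $U$ are edges incident with $X_x$.

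Since $|\delta(X-X')|+|\delta(X'-X)|\le|\delta(X)|+|\delta(X')|$, we can shrink the sets $X_x$ until they are disjoint, keeping their union and the bound three.
At least a constant times $\rho^2$ of the resulting sets $X$ contain some $v_x$.
For such a set, the three paths from $x$ give three disjoint paths of $L-A$ from edges at $v_x$ to edges not incident with $X$.
Hence $|\delta_{G-A}(X)|=3$, so $X$ has positive weight or contains an end of an edge of $A$.
There are at most $\omega+2|A|$ such disjoint sets, a contradiction.
\end{proof}

We shall need thorns that share the weight evenly.
Suppose that each vertex of a graph can send its weight, fractionally, to a set of $k$ sinks so that each vertex carries at most $\kappa$ in total.
Chen et al.\ \cite{conf} proved that the vertices of positive weight can then be covered by disjoint trees, each containing one sink and having weight at most $(1+\ln k)\kappa$.

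\begin{lemma}\label{balanced}
Let $L$ be a connected graph with vertex weights $w$ of total at most $k\kappa$, and with a $K_{k^2+k}$-minor.
Suppose that $w(A)\le\kappa|A\cap B|$ for every separation $(A,B)$ such that $A$ misses some branch set.
Then $V(L)$ has a partition into pairwise adjacent connected sets of weight at most $(1+\ln k)\kappa$.
\end{lemma}

\begin{proof}
Contract edges inside branch sets, adding weights, for as long as the hypothesis remains true.
It suffices to prove the lemma for the resulting graph.

The weights can be sent to the branch sets so that each vertex carries at most $\kappa$ and each branch set absorbs at most $\kappa/k$.
To check the cut condition, let $(A,B)$ be a separation of order less than $k$.
If $A$ misses a branch set, the hypothesis applies.
Otherwise $k^2$ branch sets lie in $A-B$, and they can absorb everything.
Choose such a flow of least total length.
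At most $k^2$ branch sets are saturated, and a flow path that reaches any other branch set ends at once.

Suppose that an unsaturated branch set has an edge $uv$ with $u\ne v$.
As $uv$ cannot be contracted, there is a separation $(A,B)$ of some order $j$, with $u,v\in A\cap B$, such that $A$ misses a branch set and $w(A)>(j-1)\kappa$.
Thus $j\le k$.
Every branch set meeting $A$ meets $A\cap B$.
So flow starting in $A$ either uses one of the other $j-2$ vertices of $A\cap B$, or is absorbed by one of at most $j$ branch sets.
This gives $w(A)\le(j-2)\kappa+j\kappa/k\le(j-1)\kappa$, a contradiction.

Hence $k$ branch sets are single vertices, and they form a clique.
By the hypothesis, the weights can be sent to these $k$ sinks with vertex capacity $\kappa$.
Apply the theorem of Chen et al., and extend the trees to cover $L$.
\end{proof}

\section{Reducing by immersions}\label{sec:red}

The {\em fragment} of $X\subseteq V(G)$ is $G[X]$ with a labelled leaf attached for each edge of $\delta(X)$.
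We may also label some vertices of $X$.
All labels are distinct, and immersions between fragments must preserve them.
Substituting an immersed fragment for that of $X$ gives a graph immersed in $G$.

Robertson and Seymour \cite{rs23} proved that graphs with vertex labels from a finite set are well-quasi-ordered by immersion.
So every class of fragments with at most $b$ labels has finitely many minimal members.
This gives the following principle, used in the same way for minors in \cite{flms}.

\begin{lemma}\label{replace}
Suppose the fragments with at most $b$ labels are divided into finitely many classes.
Then each of them contains an immersion of a fragment of bounded size from its own class.
\end{lemma}

The {\em cut type} of a fragment records, for each bipartition of its labelled vertices, which orders at most three occur among the cuts extending that bipartition.
A substitution with the same cut type preserves being 3-cut-free.
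The {\em folio} of a fragment is the set of labelled graphs of bounded size immersed in it.
The size bound is always taken large enough to describe how the immersions under discussion can meet the fragment.

The next lemma is an analogue, for any number of flows, of the polynomial bound for two linkages in \cite{cc}.

\begin{lemma}\label{cubic}
Let $R$ be a subgraph of $F$, and let $d_1,\dots,d_r$ be demands supported on $V(R)$, each routable in $F$ with congestion one.
Suppose that no $F'\preceq_RF$ with $\|F'\|<\|F\|$ has this property.
Put $\mu(v)=4+\deg_R(v)+\sum_i|d_i(v)|$ on $V(R)$, and $\mu=0$ elsewhere.
Then $e(X)=O_r\big((|\delta(X)|+\mu(X))^3\big)$ for every $X\subseteq V(F)$.
\end{lemma}

\begin{proof}
It suffices to treat $X=V(F)$.
For general $X$, apply that case to $F[X]$, adding the ends of $\delta(X)$ to $R$ and using the demands of the restricted flows.
Let $b=\mu(V(F))$.

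By minimality, every edge outside $R$ lies in a cut with $d_i(Y)=|\delta(Y)|$ for some $i$; call the edge {\em $i$-tight}.
Fix $i$, and route $d_i$ by a flow $g$ consisting of at most $b$ edge-disjoint directed paths, called {\em strands}.
Order the strong components $W_1,\dots,W_N$ of the residual digraph so that all edges between components are strand edges directed forwards.
Every $i$-tight edge joins different components, so there are at most $bN$ of them.
It remains to prove $N\le b+rb^2$.

Detach each strand from the graph, giving it private copies of its vertices, and join each copy to its original by a {\em rung} of unlimited capacity.
Copies and rungs belong to the component of the original vertex.
Regard $g$ as a flow on the detached strands alone.
For each demand $d_j$, choose a feasible integral flow $f$ minimizing the sum of $|f|$ over the rungs.

Decompose each of $g+f$ and $g-f$ into at most $b$ unit paths and some unit cycles, following the direction of the flow.
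Both flows run forwards on the strands.
A cycle of $g+f$ through a rung could be subtracted from $f$, and a cycle of $g-f$ through a rung could be added to $f$, contrary to minimality.
So every rung used by $f$ is traversed by a path $P$ of $g+f$ and, in the opposite direction, by a path $Q$ of $g-f$.

Suppose the same pair $(P,Q)$ occurs for rungs in two different components.
Let $x$ be the tail, along $P$, of the earlier rung, and let $y$ be an end of the later one.
Both paths visit $x$ before $y$.
Put $f'=f-P[x,y]+Q[x,y]$.
On the strands $g\pm f'\ge0$, and elsewhere $|f'|\le|f|$, with strict inequality on the earlier rung.
This is a contradiction.
So $f$ uses rungs in at most $b^2$ components.

If $N>b+rb^2$, then some component misses $R$ and has no rung used by any of the $r$ flows.
Splitting off the strands through it and deleting it contradicts the minimality of $F$.
\end{proof}

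An immersed graph need not be 3-cut-free, and it may have new small cuts.
The next lemma repairs both defects at linear cost.

\begin{lemma}\label{complete}
There is a nondecreasing function $\psi_0$ such that the following holds for every $c$.
Let $G$ be 3-cut-free, let $F_0\preceq_RG$, and identify $T=V(F_0)$ with its image in $G$.
Put $\nu(v)=1+\deg_{F_0}(v)$ on $T$, and $\nu=0$ elsewhere.
Then there is a 3-cut-free graph $F$ with $F_0\preceq_{R\cup T}F\preceq_{R\cup T}G$ such that every $X\subseteq V(F)$ satisfies the following.
\begin{enumerate}
\item If $|\delta_F(X)|\le c$, then some $X'\subseteq V(G)$ has $X'\cap T=X\cap T$ and $|\delta_G(X')|\le|\delta_F(X)|$.
\item If $X\cap T=\emptyset$, then $e_F(X)\le\psi_0(|\delta_F(X)|)$.
\item $e_F(X)=O_c(|\delta_F(X)|+\nu(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the 3-cut-free graphs between $F_0$ and $G$ that satisfy Statement 1, choose $F$ with $\|F\|$ minimum.
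Fix an $F_0$-immersion in $F$ that is the identity on $R\cup T$, and call its paths and cycles {\em routes}.
Call the vertices of $T$ {\em terminals}.

Apply Lemma \ref{replace} to the fragment of $X$, with the edges of $R$ set aside and the terminals labelled.
Classify fragments by folio, by cut type, and by the least order, truncated at $c+1$, of a cut extending each bipartition of the labels.
By the minimality of $F$,
\begin{equation}\label{eq:prot}
e(X)\text{ is bounded in terms of $c$ and }|\delta(X)|+\nu(X).
\end{equation}
If $X\cap T=\emptyset$, these least orders are at most $|\delta(X)|$, so no truncation is needed and the bound does not depend on $c$.
This proves Statement 2.

\claim1 Every nonempty set $X$ without terminals has $|\delta(X)|\ge4$. If $|\delta(X)|\le5$, then $X$ is a single loopless vertex.

\pclaim1
A connected set without terminals and with $|\delta(X)|\le2$ can be deleted or replaced by an edge.
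This gives the first assertion.
If $|\delta(X)|=4$, then any vertex of $X$ has four edge-disjoint paths to the outside, so contracting $X$ and deleting the loops is an immersion.
Hence $X$ is a single vertex.
If $|\delta(X)|=5$, then $X$ has a vertex of odd degree.
It lies in no subset of $X$ with four boundary edges, so it has five such paths, and again we can contract.
Each of these operations keeps $F_0$ immersed, and each new cut corresponds to an old cut with the same order and the same terminals.
$\Box$

\smallskip
Call an edge {\em critical} if it lies in a bond of order at most $c+5$ with terminals on both sides.

\claim2 (a) A non-terminal of degree four has a critical edge.
(b) An edge on no route is critical or is incident with a non-terminal of degree four.
(c) If $e,e'$ are consecutive edges of a route at an internal vertex $v$, then one of them is critical, or $v$ is a non-terminal of degree at most five.

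\pclaim2
If (a) fails, split off both pairs of edges at the vertex $v$, consistently with the routes, and delete $v$.
If (b) fails, delete the edge.
If (c) fails, split off $e,e'$.
Each new cut comes from an old cut with the same terminals.
Its order is unchanged, unless the old cut contains the deleted edge or both edges of a split pair, in which case it drops by one or two, respectively.
In case (a), we place $v$ so that the old cut then misses the other pair.

If a cut of order at most $c+5$ contains a non-critical edge, then the bond containing that edge has a side without terminals.
Moving that side across lowers the order by at least four.
So Statement 1 is preserved.

A new cut of order three comes from an old cut of order four in case (b), and of order five otherwise.
By Claim 1, the old cut contains $\delta(x)$ for a non-terminal $x$ incident with the deleted edge, or with both edges of the split pair.
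In case (b), $x$ has degree four, which was excluded.
In the other cases $x\ne v$, so the two edges are parallel.
In case (a), $|\delta(\{x,v\})|\le5$ contradicts Claim 1.
In case (c), the two edges form a whole route with branch vertex $x$, which is impossible as $x\notin T$.
So the new graph contradicts the minimality of $F$.
$\Box$

\smallskip
Now fix $X$ and let $b=|\delta(X)|+\nu(X)$.
Apply Lemma \ref{split} to $F[X]$, with the weights induced from $\nu$.
The parts have total induced weight at most $2b$.
Consider a critical edge inside a part $Z$, and a bond witnessing this.
For one side $A$ of the bond, $A\cap Z$ is light.
Let $Z'$ be the component of $F[A\cap Z]$ containing an end of the edge.
By \eqref{eq:prot}, $e(Z')=O_c(1)$.
Since $A$ is connected and contains a terminal, $Z'$ contains a vertex of positive induced weight.
So the edge is reached from one of at most $2b$ vertices by a path of bounded length through vertices of bounded degree.
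Hence $O_c(b)$ critical edges are incident with $X$.

By Claim 2(a), $X$ has $O_c(b)$ non-terminals of degree four.
By (b), $O_c(b)$ edges incident with $X$ are on no route.
Each non-terminal of degree five has such an edge.
By (c), the routes pass through vertices of $X$ only $O_c(b)$ times, and they end in $X$ at most $b$ times.
Statement 3 follows.
\end{proof}

\section{Separating flows}\label{sec:layers}

Splitting a highly connected graph at random into several cut approximators, and contracting well-linked clusters to obtain that connectivity, are ideas from the study of edge-disjoint paths \cite{rz,and}.
There they lose polylogarithmic factors.
We lose only a constant, by using an isoperimetric inequality and the local lemma.

\subsection{Random colorings}

We count bonds by random contraction, following Karger \cite{kar}.
The use of such counts in percolation is due to Easo, Severo and Tassion \cite{est}.
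For polynomial isoperimetry, see Hartarsky, Severo and Teixeira \cite{hst} and the notes cited there.
We claim no novelty for the next lemma, and prove the finite form that we need.

\begin{lemma}\label{count}
Let $d\ge3$ and $a\ge1$.
Call a bond of a connected graph {\em thick} if $|\delta(Z)|\ge\max\{d,|Z|^{1/a}\}$ for every connected set $Z$ that contains at most half of the vertices and an end of an edge of the bond.
Then each edge lies in at most $2s^a\exp(O(as\log^2d/d))$ thick bonds of order at most $s$.
\end{lemma}

\begin{proof}
Fix the size $m\le s^a$ of a smaller side, and the end $o$ of the given edge on that side.
Start with singleton clusters.
In each round, every cluster with fewer than $m$ vertices picks a uniformly random edge leaving it, and we merge along the picked edges.
After $j$ rounds, each cluster with fewer than $m$ vertices has at least $2^j$.

Let $C$ be one of the bonds being counted.
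If no edge of $C$ is ever picked, then the final cluster of $o$ is its side of $C$.
These events are therefore disjoint for different $C$.
While no edge of $C$ has been picked, each active cluster is a proper subset of a side.
So if it has $y$ boundary edges, of which $x\ge1$ lie in $C$, then $x\le y-1$.
It avoids $C$ with probability $1-x/y\ge y^{-x/(y-1)}$, by concavity of the logarithm.
After $j$ rounds we have $y\ge d_j=\max\{d,2^{j/a}\}$, and the numbers $x$ sum to at most $2s$.
So $C$ survives with probability at least $\exp(-2s\sum_{j\ge0}\ln d_j/(d_j-1))=\exp(-O(as\log^2d/d))$.
\end{proof}

\begin{lemma}\label{color}
Fix positive integers $a,r,A$, let $q$ be sufficiently large, and put $B=q^A$.
Let $W$ be a loopless graph of maximum degree at most $120B$ in which each vertex has at least $q/30$ distinct neighbors.
Suppose that each nonempty set $X$ of at most half of the vertices satisfies
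\begin{equation}\label{eq:iso}
|\delta(X)|\ge B\min\{|X|,q\}/50\quad\text{and}\quad |X|\le|\delta(X)|^{2a}.
\end{equation}
Then there are a partition $V_1,\dots,V_r$ of $V(W)$ and maps $\varphi_i:V(W)\to V_i$ with $\varphi_i\circ\varphi_i=\varphi_i$, such that $\varphi_i(v)$ is equal or adjacent to $v$, and the following holds.
Every cut $C$ that separates no $v$ from $\varphi_i(v)$ has at least $|C|/(qB)$ edges inside $V_i$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels from $[r]\times[2]$.
Let $V_i$ consist of the vertices with first coordinate $i$, and $O_i$ of those with label $(i,1)$.
Put $\varphi_i(v)=v$ for $v\in O_i$.
Otherwise let $\varphi_i(v)$ be the first neighbor of $v$ in $O_i$ in a fixed order, if there is one.

For a vertex $v$ and a color $i$, the bad event is that $v$ has fewer than $q/(120r)$ neighbors in $O_i$.
It has probability $e^{-\Omega(q)}$.
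For a bond $C$ of order $s$ and a color $i$, the bad event is that all of the following hold:
\begin{itemize}
\item[(i)] each vertex within distance one of an end of an edge of $C$ has at least $q/(120r)$ neighbors in $O_i$;
\item[(ii)] $C$ separates no $v$ from $\varphi_i(v)$;
\item[(iii)] fewer than $s/(qB)$ edges of $C$ lie inside $V_i$.
\end{itemize}
This event depends only on the $O(sB^2)$ labels within distance two of $C$.

Condition on $O_i$.
Form $W'$ by adding $qB$ copies of each edge that lies inside $O_i$ or joins some $v$ to $\varphi_i(v)$.
If the bad event for $C$ can still occur, then $C$ has order at most $2s$ in $W'$.
Moreover, a set containing an end $v$ of an edge of $C$ either has $qB$ added edges on its boundary, or contains all neighbors of $\varphi_i(v)$ in $O_i$.
By (i) and \eqref{eq:iso}, $C$ is thick in $W'$ with parameters $d=qB/(6000r)$ and $2a$.
So $s\ge d/2$.
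By Lemma \ref{count}, a given edge lies in at most $s^{O(1)}\exp(O(s\log^2q/(qB)))$ such bonds.

Given $O_i$, the expected number of edges of $C$ inside $V_i$ is at least $s/(4r^2)$.
The squares of the degrees in $C$ sum to at most $240Bs$.
By the bounded differences inequality, (iii) has conditional probability $e^{-\Omega(s/B)}$.
Now average over $O_i$.
For some $\eta=\eta(r)>0$, the bad events for bonds of order $s$ through a given edge have total probability at most $s^{O(1)}e^{-2\eta s/B}$, and this is zero for $s<d/2$.

For a bad event $\mathcal E$ depending on $n_{\mathcal E}$ labels, put $x_{\mathcal E}=\Pr(\mathcal E)\exp(n_{\mathcal E}B^{-4})$.
The sum of $x_{\mathcal E}$ over the events depending on a given label is at most
\[
O(B)e^{-\Omega(q)}+O(B^3)\sum_{s\ge d/2}s^{O(1)}e^{-\eta s/B}=q^{O(1)}e^{-\Omega(q)}\le B^{-4}/2 .
\]
So the product of $1-x_{\mathcal E'}$ over the events sharing a label with $\mathcal E$ is at least $\exp(-n_{\mathcal E}B^{-4})$.
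By the Lov\'asz local lemma, some labelling avoids all bad events.
The conclusion then holds for bonds, and hence for all cuts.
\end{proof}

\subsection{Layers}

\begin{theorem}\label{layers}
For all $a,r$ there is $K$ such that the following holds.
Let $G$ be a connected graph and $T$ a set of vertices of degree one.
Suppose that no $X\subseteq V(G)-T$ has $|\delta(X)|=3$, and that each cut of order $b\ge1$ has a side $X$ with $e(X)\le(2b)^a$.
Then there are disjoint edge sets $E_0,E_1,\dots,E_r$ with $|E_0|\le K|T|$ such that, for each $i\in[r]$ and $X\subseteq V(G)$, some $X'$ with $X'\cap T=X\cap T$ satisfies
\[|\delta(X')|\le K\,|\delta(X)\cap(E_0\cup E_i)|.\]
\end{theorem}

We sketch the proof first.
We divide $G$ into connected pieces of bounded size whose adjacency graph satisfies Lemma \ref{color}, and then color whole pieces.
Where $G$ expands well, a piece has many neighbors automatically.
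Elsewhere $G$ has a large linked cluster, and we take the pieces to be thorns in it.

\begin{proof}
Delete the loops.
Replace each vertex of degree $j\ge2$ by a bounded-degree expander on $j$ vertices, in which each set $S$ of at most $j/2$ vertices has at least $4|S|$ boundary edges, and attach one old edge to each new vertex.
Given a cut of order $b$, moving each expander to its majority side moves at most $b/4$ vertices and does not increase the order.
So the hypotheses persist with a larger $a$, and the conclusion transfers back.
We may thus assume that the maximum degree is bounded by an absolute constant.

Let $q$ be large, and put
\[B=q^{60ac_0+24},\qquad\Delta=qB,\qquad\beta=q^{-3},\qquad\gamma=\beta/6 .\]
If $G$ has bounded size we can take $E_0=E(G)$, the case $T=\emptyset$ being trivial.
So assume that $G$ is large in terms of these constants.
Call $X$ {\em small} if $|\delta(X)|\le\Delta$ and $e(X)\le(2\Delta)^a$.
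Each cut of order at most $\Delta$ has exactly one small side.

\step{Clusters}
Partition $V(G)$ into small sets, called {\em clusters}, minimizing $\sum\Psi(|\delta(Z)|)$.
By Lemma \ref{split} with $w=0$, each cluster is $\gamma$-linked, and hence connected.
Edges between clusters are {\em links}.
The {\em mass} $m(X)$ of a union $X$ of clusters is the number of link-ends in $X$.
If $X$ is small, then it could replace its clusters, so
\begin{equation}\label{eq:mass}
|\delta(X)|\ge(1-\beta)m(X).
\end{equation}
In particular, if $m(X)\le\Delta$, then $X$ is small and contains at most $\beta m(X)/2$ links.

\claim1 A cluster $Z$ of mass greater than $B$ is covered by pairwise intersecting connected subgraphs of $G[Z]$, among which its link-ends are divided so that each subgraph owns between $B$ and $3B$ link-ends at its own vertices.
If $Z\cap T=\emptyset$, the subgraphs are edge-disjoint.

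\pclaim1
If $Z$ meets $T$, use copies of $G[Z]$.
Otherwise Lemma \ref{thorns} gives a $K_{q^{10a}}$-thorns in $G[Z]$.
Let $L$ be the line graph of the fragment of $Z$, with weight one on the leaf edges and zero elsewhere.
We check Lemma \ref{balanced} with $k=q^2$ and $\kappa=B/q$.

Delete fewer than $q^2$ edges from the fragment.
The untouched branch sets lie in one component; let $Z'$ be its set of vertices in $Z$.
If $Z'$ were light, then $|\delta(Z')|\le q^2+(q^2/\gamma)^{3/2}\le q^8$.
This would give $e(Z')\le(2q^8)^a<q^{10a}-q^2$, which is impossible.
So $Z-Z'$ is light, and the weight outside that component is at most $2q^8\le\kappa$.

Lemma \ref{balanced} now gives subgraphs owning at most $B$ link-ends each.
Since they pairwise intersect, we can merge them into groups of the required mass.
$\Box$

\step{Pieces}
Call the clusters of Claim 1 {\em cells}, and the subgraphs their {\em pieces}.
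The mass of a piece is the number of link-ends it owns.
Among the remaining clusters, repeatedly unite two adjacent sets that both have mass less than $B$.
Each resulting set of mass at least $B$ becomes a cell with one piece.
The other sets are {\em tiny}, and no two of them are adjacent.

We use the following absorption step twice.
Suppose that some {\em donors} of mass at most $m$ each have at least half of their link-ends leading to {\em hosts}.
Spreading the mass of each donor evenly over these links gives each host at most twice its own mass.
By the rounding theorem of Lenstra, Shmoys and Tardos \cite{lst}, each donor can be assigned wholly to an adjacent host so that each load grows by at most a further $m$.
We unite each host with its donors and the links joining them.

By \eqref{eq:mass}, the tiny sets can be absorbed into the pieces, and so into their cells.
Now all pieces have mass between $B$ and $10B$, and each cell has at most $q$ pieces.
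Let $W_0$ be the graph on the pieces with an edge for each link between distinct pieces, and with $\lceil B/j\rceil$ further edges between any two pieces of a cell that has $j$ pieces.

\claim2 $W_0$ satisfies \eqref{eq:iso}.

\pclaim2
Let $b=|\delta_{W_0}(X)|$. We may assume $b<B|X|/4$.
Moving each cell to its majority side moves at most $2b/B$ pieces.
This gives a cut of $G$ of order at most $21b$, both of whose sides are unions of clusters of mass at least $B|X|/2$.
Either $21b>\Delta$, or \eqref{eq:mass} gives $21b\ge(1-\beta)B|X|/2$.
The first inequality follows.
Also $|X|\le(42b)^a\le b^{2a}$, by the hypothesis on $G$.
$\Box$

\smallskip
Call a cell {\em heavy} if it has at least $q/20$ pieces.
Every other cell has mass at most $\Delta/2$.
So by \eqref{eq:mass}, a piece of a non-heavy cell has at most $\beta\Delta=B/q^2$ link-ends leading to any one non-heavy cell.
Such a piece therefore has at least $q^2/2-1$ neighbors in $W_0$, unless at least half of its link-ends lead to heavy cells.
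Absorb the pieces of the latter kind into pieces of heavy cells, and let $W$ be the corresponding contraction of $W_0$, without loops.

Each new piece has mass at most $40B$, so it consists of at most $40$ old ones.
No two pieces of heavy cells have been united.
Thus $W$ has maximum degree at most $120B$, and each of its vertices has at least $q/30$ neighbors.
Contraction preserves \eqref{eq:iso}.
So Lemma \ref{color} gives sets $V_i$ and maps $\varphi_i$.

\step{The edge sets}
For each $v\in V(G)$ choose a piece $\pi(v)$ containing it.
Let $E_0$ consist of the edges inside the clusters meeting $T$, and of all edges incident with a piece equal or adjacent to $\pi(t)$ for some $t\in T$.
Pieces have bounded size, so $|E_0|=O(|T|)$.
Let $E_i$ consist of the other edges that lie in a piece of $V_i$ or are links between two such pieces.
These sets are disjoint.

Given $X$ and $i$, let $b=|\delta(X)\cap(E_0\cup E_i)|$.
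Let $U$ be the set of pieces $P$ such that all vertices of $\varphi_i(P)$ lie in $X$.
For each edge $PP'$ of $\delta_W(U)$ inside $V_i$, the pieces $\varphi_i(P),P,P',\varphi_i(P')$ and the links between them form a connected subgraph of bounded size.
Its edges lie in $E_0\cup E_i$, and it meets both $X$ and its complement.
So there are $O(b)$ such edges $PP'$, and Lemma \ref{color} gives $|\delta_W(U)|=O(b)$.

Put $X'=\pi^{-1}(U)$.
The map $\pi$ sends adjacent vertices to pieces at distance at most three, so $|\delta_G(X')|=O(b)$.
If $t\in T$ lies in just one of $X$ and $X'$, then $\pi(t)$ and $\varphi_i(\pi(t))$ span an edge of $\delta(X)\cap E_0$.
So there are $O(b)$ such vertices $t$.
Moving them across completes the proof.
\end{proof}

\begin{theorem}\label{frame}
For every $r$ there is $K$ such that the following holds.
Let $R$ be a subgraph of a 3-cut-free graph $G$.
Let $d_1,\dots,d_r$ be demands supported on $V(R)$, each routable with congestion one, and let $t=\|R\|+\sum_{i,v}|d_i(v)|$.
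Then there is $F\preceq_RG$ with $\|F\|\le Kt$ in which each $d_i$ is routable with congestion $K$.
\end{theorem}

\begin{proof}
Choose a smallest $F_0\preceq_RG$ in which each demand is routable with congestion one, and apply Lemma \ref{complete} with $c=1$.
We obtain a 3-cut-free graph $F_1\preceq_RG$ in which the same is true.
Each cut of $F_1$ has at least the order of the cut it induces in $F_0$.
So by Lemma \ref{cubic} and Statement 3 of Lemma \ref{complete}, $e(X)=O((|\delta(X)|+\mu(X))^3)$ for all $X\subseteq V(F_1)$.

Apply Lemma \ref{split} to $F_1$ with weights $\mu$.
For each part $Z$, take $F_1[Z]$ and attach one leaf for each unit of induced weight.
This graph satisfies the hypotheses of Theorem \ref{layers} with some $a=a(r)$.
Indeed, the light side of a cut of order $b$ has $O(b^{9/2})$ incident edges, and no new cut of order three avoids the leaves because $\mu\ge4$ on $V(R)$.

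Apply Theorem \ref{layers} with $r+1$ layers to each part, take unions, and move $E(R)$ and the edges between parts into $E_0$.
Then $|E_0|=O(t)$.
A flow routing $d_i$ induces a routable demand on the leaves of each part.
By the cut condition, $d_i$ is therefore routed by a flow $f_i$ in $E_0\cup E_i$ with congestion at most some integer $K_1=K_1(r)$.
Also, vertices of $R$ connected in $F_1$ are connected in $E_0\cup E_{r+1}$.
Let $\Theta$ be a minimal forest there with these connections, and let $g_i$ be the flow routing $d_i$ in $\Theta$.

Regard $\Theta$ as sharing only $V(R)$ with $E_0\cup E_i$.
Then $(f_i-g_i)/K_1$ is a circulation.
Round it to an integral circulation $f_i'-g_i'$, changing each value by less than one.
The flow $K_1f_i'+(g_i-K_1g_i')$ routes $d_i$ with congestion $2K_1$.
The net outflows of $f_i'$ equal those of $g_i'$, and have total absolute value at most $\sum_{v\in V(R)}(|d_i(v)|+\deg_\Theta(v))=O(t)$.
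So after discarding cycles, the restriction of $f_i'$ to $E_i$ consists of $O(t)$ edge-disjoint paths.
The edges of $\Theta$ outside $E_0$ also form $O(t)$ paths, whose internal vertices have degree two in $\Theta$ and lie outside $R$.
Let $F$ consist of $R$, $E_0$, and one edge for each of these paths.
\end{proof}

\section{A witness of linear size}\label{sec:witness}

\subsection{Configurations and stumps}

An {\em $(r,m)$-pattern} in $G$ consists of families $\J_1,\dots,\J_r$ of connected subgraphs of $G$, each subgraph having between $1$ and $m$ edges, and a partition of $[r]$ into {\em classes}.
A {\em configuration} in a subgraph $G'$ is a choice of vertex-disjoint $J_j\in\J_j$ contained in $G'$, such that those with indices in one class lie in one component of $G'$.
The {\em covering number} of the pattern is the least number of edges whose deletion leaves no configuration.

\begin{lemma}\label{round}
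If a nonnegative length function $\lambda$ on $E(G)$ gives length at least one to every subgraph containing a configuration, then the covering number is $O_{r,m}(\lambda(E(G)))$.
\end{lemma}

\begin{proof}
Let $\eta=1/(10r^2)$ and $\varepsilon=\eta/(m+1)$.
Delete the edges of length at least $\varepsilon$, and measure distances in the remaining graph $G_0$.
Let $\rho_j(v)$ be the distance from $v$ to the nearest member of $\J_j$ contained in $G_0$.
For uniformly random $u\in[0,1)$, delete each edge whose ends differ in some finite value $\lfloor\rho_j/\varepsilon+u\rfloor$.
For some $u$, at most $(r+1)\lambda(E(G))/\varepsilon$ edges are deleted in all.

Suppose a configuration survives.
Consider a class $I$, the component $Q$ containing its members, and a vertex $v_I\in Q$.
Then $\rho_j<\varepsilon$ on $Q$ for $j\in I$.
If all of $Q$ is within distance $5r\eta$ of $v_I$, keep these members.
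Otherwise choose $u_1,\dots,u_r\in Q$, where $u_i$ has distance between $5i\eta$ and $5i\eta+\varepsilon$ from $v_I$.
The ball of radius $\eta$ about each $u_i$ contains a member of each $\J_j$ with $j\in I$.
No member of any family in $G_0$ meets two of these balls.
So we can replace the members indexed by $I$ one at a time, each by one in a ball missed by the other $r-1$ members.

Do this for each class, and join the members to the vertices $v_I$ by shortest paths.
The result contains a configuration and has length at most $r(5r+3)\eta<1$, a contradiction.
\end{proof}

Fix a {\em root} vertex in each member of each family.

\begin{lemma}\label{flows}
There is $C=C(r,m)$ such that, if the covering number is at least $Ct$ for a positive integer $t$, then we can choose $t$ edge-disjoint members of each $\J_j$, and a multiset $\sigma_I$ of $t$ vertices for each class $I$, as follows.
Chosen members of different families are vertex-disjoint.
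For $j\in I$, the demand given by $\sigma_I$ minus the multiset of roots of the chosen members of $\J_j$ is routable with congestion one.
\end{lemma}

\begin{proof}
For $\chi:V(G)\to[r]$, restrict each $\J_j$ to the members all of whose vertices have color $j$.
Let $Y_\chi$ be a minimum cover of the restricted pattern.
For uniformly random $\chi$, the lengths $\lambda(e)=r^{r(m+1)}\Pr(e\in Y_\chi)$ satisfy Lemma \ref{round}.
So if $C$ is large, some $\chi$ has $|Y_\chi|>r(m+1)t$.
We work with this restricted pattern.

Take a maximal edge-disjoint subfamily $\mathcal M_j\subseteq\J_j$, and let $\kappa_j$ be its multiset of roots.
For a class $I$, take a maximal multiset $\sigma$ with $\sigma(X)\le|\delta(X)|+\kappa_j(X)$ for all $X$ and all $j\in I$.
If $|\sigma|\ge t$, keep $t$ of its elements; the max-flow min-cut theorem then gives the required members.

Suppose $|\sigma|<t$.
By submodularity, for each $j\in I$ there is a largest set $X_j$ attaining equality.
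By the maximality of $\sigma$, these sets cover $V(G)$.
For each $j\in I$, delete $\delta(X_j)$ and the edges of all members of $\mathcal M_j$ that meet $X_j$.
There are at most $\kappa_j(X_j)+|\delta(X_j)|<t$ such members, so we delete at most $r(m+1)t$ edges.
Each remaining component lies in some $X_j$, and contains no member of $\J_j$ by the maximality of $\mathcal M_j$.
This contradicts the choice of $\chi$.
\end{proof}

In the rest of this section and in the next, $H$ has no isolated vertices, $h=|V(H)|$ and $p=2|E(H)|$.
A {\em stump} of $H$ is a graph $J$ with distinct branch vertices for the vertices of $H$, which is the union of the following edge-disjoint nonempty trails.
Each edge of $H$ is either {\em short} or {\em long}.
A short edge has one trail joining the branch vertices of its ends.
A long edge has two trails, its {\em legs}, one starting at each of its ends.

A stump defines a pattern in any graph.
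The families consist of the copies of the components of $J$.
The classes form the finest partition in which the two legs of each long edge lie in one class.

Given a function $\ell(m)\ge m$, define {\em scales} $m_0=1$ and $m_{i+1}=2\ell(m_i)$.
For each $H$-immersion there is $i\le|E(H)|$ such that none of its paths and cycles has length in $(m_i,m_{i+1}]$.
Keep those of length at most $m_i$, and the first and last $\ell(m_i)$ edges of the others.
We call the resulting stump a {\em truncation} at scale $m_i$.
Only finitely many stumps arise in this way, and the immersion contains a configuration for its truncation.

\subsection{Proof of Theorem \ref{witness}}

We use the following result of Robertson and Seymour \cite[(5.4)]{rs13}, as Liu does.

\begin{lemma}\label{link}
Let $S$ be a set of vertices in a graph with a $K_q$-minor, where $q\ge\frac32|S|$.
Suppose there is no separation $(A,B)$ of order less than $|S|$ such that $A$ contains $S$ and misses a branch set.
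Then the parts of any partition of $S$ are contained in pairwise disjoint connected subgraphs.
\end{lemma}

We prove a stronger statement by induction on the number of components of $H$:

\smallskip
{\em There is $C$ such that, if $G$ is 3-cut-free, $\tau_H(G)\ge Cn$, and $R$ is a subgraph with $\|R\|\le n$, then some $F\preceq_RG$ has $\|F\|\le Cn$ and $\tau_H(F)\ge n$.}

\smallskip
For the empty graph $H$ we have $\tau_H=\infty$ and take $F=R$.
Otherwise, replace $G$ by a smallest 3-cut-free graph $G'\preceq_RG$ with $\tau_H(G')\ge Cn$.
All constants below are independent of $C$, which is chosen last.

\claim1 There is a nondecreasing function $\psi(b)\ge b$, depending only on $H$, such that $e(X)\le\psi(|\delta(X)|)$ whenever $X$ misses $R$ and $G[X]$ contains no immersion of a component of $H$.

\pclaim1
Classify such fragments with $b$ leaves by their cut type and, for each $j\le b$, by the set of folios obtainable by deleting $j$ edges.
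A minimum set meeting all $H$-immersions has at most $b$ edges in such a fragment, since these could be replaced by $\delta(X)$.
So substitution within a class preserves $\tau_H$.
Apply Lemma \ref{replace} and the minimality of $G$.
$\Box$

\smallskip
With $\psi_0$ from Lemma \ref{complete}, define
\[
s(b)=2b\,\psi(4b),\qquad s'(b)=2s(b)+\psi_0(b+2s(b)),\qquad g(b)=\lceil b+(12b)^{3/2}\rceil ,
\]
and $\ell(m)=s'(g(p(m+2)))+2$.
Choose $q>\ell(m_i)+p(m_i+2)$ for all $i\le|E(H)|$, and put $c=\max\{g(q),(12q^{c_0})^6\}$.

\claim2 We may assume that there are at most $h(h+1)n$ disjoint sets $X$ that miss $R$, have $|\delta(X)|\le4c$, and contain an immersion of a component of $H$.

\pclaim2
Otherwise $(h+1)n$ such sets contain immersions of the same component $H_1$.
Let $H'=H-V(H_1)$, and divide the sets into $h+1$ groups of size $n$.
After deleting all their boundaries, every $H'$-immersion avoids some group.
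So deleting the vertices of a suitable group leaves $\tau_{H'}\ge Cn/(h+1)-4cn$.

By Lemma \ref{replace}, shrink each set in this group to bounded size, keeping its cut type and an $H_1$-immersion inside it.
Add these sets and all their incident edges to $R$, obtaining $R'$ with $\|R'\|=O(n)$.
If $C$ is large, induction gives a graph $F$ of size $O(n)$, immersed with $R'$ fixed, such that $\tau_{H'}(F)\ge n+\|R'\|$.

If $|Y|<n$, then $F-Y-E(R')$ has an $H'$-immersion.
It avoids the $n$ shrunken sets, since all their edges lie in $R'$.
One of those sets has an $H_1$-immersion avoiding $Y$.
So $\tau_H(F)\ge n$, and we are done.
$\Box$

\smallskip
Given an edge set $D$, let $\partial(X)$ count the edges incident with $X$ that lie in $\delta(X)\cup D$.

\claim3 There is $D\subseteq E(G)$ with $|D|=O(n)$ such that $e(X)\le s(b)$ whenever $1\le b\le c$ and $\partial(X)\le b$.

\pclaim3
By minimality, each component of $G$ meets $R$ or contains an immersion of a component of $H$.
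By Claim 2 there are $O(n)$ components.
Put into $D$ one edge from each component that has an edge.

Now fix $b$.
Starting from $\{V(G)\}$, repeatedly split a part $Z$ along a cut of $G[Z]$ of order at most $b$ whose two sides each have $e>\psi(4b)$.
At every stage, at least half of the parts have at most $4b$ boundary edges.
By Claims 1 and 2, the process stops with $O(n)$ parts.
Put into $D$ the edges between parts.
For each part, also put in $\psi(4b)+b+1$ incident edges, or all of them if there are fewer.

Let $\partial(X)\le b$, and let $Z$ be a part.
If $e(X\cap Z)>\psi(4b)$, then $e(Z-X)\le\psi(4b)$, so more than $b$ edges of $D$ are incident with $X\cap Z$.
This is impossible.
Each $X\cap Z$ that has an incident edge has one counted by $\partial(X)$, so there are at most $2b$ such parts.
Thus $e(X)\le s(b)$.
$\Box$

\step{Constructing $F$}
Let $t=C'n$, for a large constant $C'$ chosen after the constant in Claim 3 and before $C$.
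The covering numbers of the patterns of all truncations sum to at least $\tau_H(G)$.
So Lemma \ref{flows} applies to the pattern of some truncation $J$, at scale $m$ say, and gives demands $d_1,\dots,d_r$.
Let $R^*$ be the union of $R$, the edges of $D$, the chosen members, and the vertices of the multisets $\sigma_I$.

Apply Theorem \ref{frame} to $R^*$ and these demands, and then Lemma \ref{complete} with our $c$.
We obtain a 3-cut-free graph $F\preceq_{R^*}G$ with $\|F\|=O(t)$, in which each $d_j$ is routable with congestion $K$.
Here $K$ depends only on $H$.
Moreover,
\begin{equation}\label{eq:U}
e_F(X)\le s'(b)\quad\text{whenever $1\le b\le c$ and }\partial_F(X)\le b .
\end{equation}
Indeed, the set $X'$ from Statement 1 of Lemma \ref{complete} has $\partial_G(X')\le b$.
So the terminals in $X$ have total degree at most $2s(b)$ in $G$, and hence in $F$.
Statement 2 bounds the remaining edges.

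It remains to find an $H$-immersion in $F-Y$, for any set $Y$ of fewer than $n$ edges.

\step{Finding a stump}
Weight each vertex by the number of ends of edges of $Y\cup D$ at it, and apply Lemma \ref{split} to $F'=F-Y-D$.
The parts have total induced weight at most $4|Y\cup D|$.
Call a part $Z$ {\em good} if $F'[Z]$ contains a $K_q$-thorns.

Every other part has a bounded number of inner edges.
If $\omega(Z)\le c$, this follows from \eqref{eq:U}.
Otherwise, by Lemma \ref{thorns}, some vertex $v$ has induced weight greater than $\omega(Z)/2$.
It has fewer than $q$ edges in $F'[Z]$, since these form a thorns.
So $\partial_F(Z-v)\le g(q)$, and \eqref{eq:U} applies again.
The parts with $\omega(Z)=0$ have at most $s'(1)$ edges in total.

Let $Y^*$ be the set of edges of $F$ that lie in no $F'[Z]$ with $Z$ good.
We have shown that $|Y^*|=O(n)$, with a constant independent of $C'$.

For $j$ in a class $I$, let $X_j$ be the union of the parts containing no chosen member of $\J_j$ that avoids $Y^*$.
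At most $|Y^*|$ chosen members of $\J_j$ are rooted in $X_j$, and $d_j(X_j)\le K|Y^*|$.
So $\sigma_I(X_j)\le(K+1)|Y^*|<t/r$ if $C'$ is large.
Thus some part lies outside $X_j$ for all $j\in I$.
Doing this for each class, we find a copy of $J$ in $F-Y^*$ in which the two legs of each long edge lie in the same good part.

\step{Completing the stump}
Consider a good part $Z$.
Delete from $F'[Z]$ the trails of the short edges and the first edge of each leg.
At least $q-p(m+1)\ge2p$ branch sets of the thorns survive.
Attach a new pendant edge at the second vertex of each leg in $Z$, and let $S$ be the set of these edges.

Suppose that the line graph has a separation of the kind excluded in Lemma \ref{link}.
Some leg, together with its pendant edge, avoids the separator.
Hence deleting at most $p(m+2)$ edges from $F'[Z]$ separates the last $\ell(m)-1$ edges of this leg from at least $q-p(m+2)$ branch sets.
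We obtain a cut of $F'[Z]$ of order at most $p(m+2)$ with more than $s'(g(p(m+2)))$ edges on each side.
Its light side contradicts \eqref{eq:U}.

So Lemma \ref{link} gives edge-disjoint paths joining the second vertices of the two legs of each long edge in $Z$.
Over all good parts, these paths, the first edges of the legs and the short trails give an $H$-immersion in $F-Y$.
\qed

\section{Small immersions}\label{sec:small}

We now prove Theorem \ref{small}.
The plan is to reserve a few large connected subgraphs, called hubs, and to find many more stumps whose legs end on hubs.
One stump is then completed through the hubs and the other stumps.
We may assume that $N$ is large.

Choose $L$ large in terms of $\varepsilon$ and $H$.
For each integer $D\ge2$ we shall specify a large integer $M(D)\ge D$, depending only on $D$, $L$, $\varepsilon$ and $H$.

\step{A gap in the degrees}
Put $D_0=2$ and $D_{j+1}=24L^3M(D_j)$.
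For some $j\le60/\varepsilon$, the vertices with degree in $(D_j,D_{j+1}]$ have total degree at most $\varepsilon N/30$.
Delete their edges.
Then repeatedly delete the remaining edges at any vertex that has lost three quarters of its original degree.
If $x$ edges are deleted in all, then $x\le\varepsilon N/30+2x/3$, so $x\le\varepsilon N/10$.
Discard isolated vertices, keep the name $F$, and write $D=D_j$ and $M=M(D)$.
Each degree is now {\em low}, meaning at most $D$, or {\em high}, meaning at least $6L^3M$.

\step{Pieces}
Divide each component with at least $M$ edges into edge-disjoint connected {\em pieces} with between $M$ and $3M$ edges, by the usual pruning of a spanning tree.
Each smaller component is one piece.
A vertex is {\em rich} if at least $L^3$ pieces are within distance $L$ of it.
A vertex of high degree itself lies in at least $L^3$ pieces.

Choose $\rho<L$ so that the set $V_1$ of vertices within distance $\rho$ of a rich vertex has $|\delta(V_1)|\le N/L$.
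Let $V_2$ be its complement.
We partition $V_2$ as in \cite{ckr}.
Order the pieces at random, pick a uniform radius from $\{0,\dots,L-1\}$, and assign each vertex to the first piece within that radius.

Consider an edge of $F[V_2]$.
Its $j$-th nearest piece can be the first to take one of its ends, and take only one, only if the radius equals its distance and it precedes the $j-1$ nearer pieces.
This has probability at most $1/(jL)$, and only $j<L^3$ matters.
So we can delete at most $N(1+3\ln L)/L$ edges from $F[V_2]$ to obtain a graph $F_2$ in which each component is assigned to one piece.
All vertices within distance $L$ of $V_2$ have low degree, so these components have bounded size.

\step{Hubs}
Independently give each piece with at least $M$ edges one of the colors $1,\dots,p$, each with probability $L^{-2}$, or no color.
Colored pieces are {\em hubs}; there are at most $N/M$ of them.
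Let $F^\circ$ be $F$ without the edges of the hubs.
Call $v\in V_1$ {\em good} if, for each color $i$, there is a path $Q_{v,i}$ in $F^\circ$ of length at most $2L$ from $v$ to a hub of color $i$, whose vertices all have low degree except possibly the last.

For $v\in V_1$, list the $L^3$ nearest pieces in order of distance.
With probability at least $1-e^{-L}$, one has color $i$.
Take a shortest path to the first such piece.
It has no vertex of high degree before its end, and its edges belong to earlier pieces in the list.
So it uses a hub edge with conditional probability at most $2L\cdot2pL^{-2}$.
Thus $v$ fails to be good with probability at most $p(e^{-L}+4p/L)$.

Let $F_1$ be the subgraph of $F^\circ$ induced by the good vertices.
If $L$ is large, we can fix the hubs so that $F_1\cup F_2$ misses at most $\varepsilon N/2$ of the original edges.
Then $H$ can be divided into two unions of components $H_1,H_2$, possibly empty, with $\tau_{H_i}(F_i)\ge\varepsilon'N$ for $i=1,2$, where $\varepsilon'=\varepsilon/2^{h+1}$.
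Otherwise we could destroy each of the at most $2^h$ divisions with fewer than $\varepsilon'N$ edges.

It suffices to find an $H_1$-immersion in $F$ of the required size whose branch vertices lie in $V_1$.
After its edges are deleted, $F_2$ still has an $H_2$-immersion, and that immersion has bounded size.
So assume that $H_1$ is nonempty.

\step{Attaching legs to hubs}
Each edge lies on a path $Q_{v,i}$ for at most $\Gamma=2D^{2L+1}$ vertices $v$, all of low degree.
Put $\ell(m)=\Gamma p(m+2)+1$.
Take an $H_1$-immersion in $F_1$ and a truncation of it, at scale $m$.
Form the union of its legs and of the paths $Q_{v,i}$ from their vertices, and delete the short trails and the first edges of the legs.

This graph has edge-disjoint paths from the second vertices of the legs to hubs of pairwise different colors.
By Menger's theorem, it suffices to find one such path after fewer edges, legs and colors are forbidden in total than there are legs.
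Some leg and some color $i$ are then untouched.
That leg has more than $\Gamma p(m+2)$ vertices after its first, so one of its paths $Q_{v,i}$ is intact.

Replace the legs, after their first edges, by these paths.
We get a stump of bounded size in $F^\circ$, together with distinct colors for its legs.
Consider its pattern in $F^\circ$, restricted to the copies in which the branch vertices lie in $V_1$ and each leg ends on a hub of its color.
The number of these patterns, and their parameters, do not depend on $M$.

If a set $Z$ destroys all their configurations, then $Z$ and the edges at the vertices $v$ with some $Q_{v,i}$ meeting $Z$ together meet all $H_1$-immersions in $F_1$.
So $(1+\Gamma D)|Z|\ge\varepsilon'N$, and one of the patterns has covering number $\Omega(N)$.
By Lemma \ref{round} with constant lengths, as long as the covering number remains $\Omega(N)$, some subgraph of bounded size contains a configuration.
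Removing such subgraphs greedily, we obtain at least $\varepsilon''N$ edge-disjoint subgraphs of $F^\circ$ of bounded size, each containing a configuration of this pattern.
Call them {\em units}.

The constant $\varepsilon''>0$ does not depend on $M$.
We choose $M(D)>2h^h(h+p)/\varepsilon''$, so that the units outnumber the hubs by more than the factor $2h^h(h+p)$.
For a unit $x$ and a leg $\alpha$, fix a hub $P_\alpha(x)$ of the color of $\alpha$ on which that leg ends.
If $\alpha,\alpha'$ are the legs of a long edge, then $x$ contains a path from $P_\alpha(x)$ to $P_{\alpha'}(x)$.

\step{The general case}
Treat the long edges in turn.
For one with legs $\alpha,\alpha'$, view each remaining unit $x$ as an edge between $P_\alpha(x)$ and $P_{\alpha'}(x)$.
As in the greedy spanner \cite{add}, set aside a maximal set of units forming no cycle of length at most $2\log_2N+2$.
There are at most twice as many of these as hubs, since otherwise they would contain a subgraph of minimum degree three, and hence such a cycle.

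So some unit $x$ is never set aside.
For each long edge, $P_\alpha(x)$ and $P_{\alpha'}(x)$ are joined through $O(\log N)$ hubs of these two colors and $O(\log N)$ units set aside for that edge.
Different long edges use different colors and different units.
These connections complete the stump in $x$ to an $H_1$-immersion with $O(\log N)$ edges.

\step{Forests}
Suppose that $H_1$ is a forest.
Label $V(F)$ at random with vertices of $H_1$, and keep the units in which each branch vertex receives its own label.
Some labelling keeps at least a fraction $h^{-h}$ of them.
While some hub occurs as $P_\alpha(x)$ for between $1$ and $h+p$ units $x$, discard those units.
Each hub causes this at most once, so more than $h+p$ units remain.

Contract the short edges of $H_1$, and root each tree of the resulting forest.
We assign distinct units to its vertices and edges, working away from the roots.
A root gets any unused unit.
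Suppose that a parent has the unit $x$, and that the long edge to a child has the leg $\alpha$ at the parent and the leg $\alpha'$ at the child.
Give the edge an unused unit $x'$ with $P_\alpha(x')=P_\alpha(x)$.
Give the child an unused unit $x''$ with $P_{\alpha'}(x'')=P_{\alpha'}(x')$.

For each vertex of the contracted forest, take the corresponding branch vertices, short trails and legs from its unit.
The labels ensure that the branch vertices are distinct.
Complete each long edge through its two hubs and its own unit.
This is an $H_1$-immersion of bounded size.
\qed

\section{Erd\H{o}s-P\'osa property}\label{sec:ep}

\begin{proof}[Proof of Theorem \ref{main}]
If $|V(G)|<|V(H)|$, then there is no $H$-immersion.
Otherwise the isolated vertices of $H$ affect neither packing nor covering, so we may delete them.
The case that $H$ has no edge is trivial.

Let $C_1\ge2$ be the constant of Theorem \ref{witness}, and suppose that $\tau_H(G)\ge C_1n$.
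We obtain a graph $F$ immersed in $G$ with at most $C_1n$ edges and $\tau_H(F)\ge n$.
As long as at most $n/2$ edges of $F$ have been removed, Theorem \ref{small} applies with $N=C_1n$ and $\varepsilon=1/(2C_1)$.
Removing small immersions one at a time gives $\Omega(n/\log(n+1))$ edge-disjoint $H$-immersions in $F$, and $\Omega(n)$ if $H$ is a forest.
They lift to edge-disjoint $H$-immersions in $G$.
Taking $n$ to be a large multiple of $k\log(k+1)$, or of $k$, proves the upper bounds.

For the lower bounds, fix $\lambda\ge4$.
A complete graph on $\max\{|V(H)|,\lambda+1\}$ vertices with each edge repeated $j$ times is $\lambda$-edge-connected, has $\tau_H\ge j$, and has $O(j)$ edges.
This gives $\Omega(k)$ whenever $H$ has an edge.

Now suppose that $H$ has a cycle, possibly a loop or a pair of parallel edges.
We use the usual argument from large girth.
By Mader's theorem, there is $d$ such that every simple graph of average degree at least $d$ contains a subdivision of $H$.
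Fix a prime $p\equiv1\pmod4$ with $p\ge\max\{\lambda,d+1\}$.
For each large $n$, Lubotzky, Phillips and Sarnak \cite{lps} give a connected $(p+1)$-regular Cayley graph $G$ with $\Theta(n)$ vertices and girth $\Omega(\log n)$.
Being connected, simple and vertex-transitive, it is $(p+1)$-edge-connected.

Deleting at most $|V(G)|$ edges leaves average degree at least $d$, so $\tau_H(G)>|V(G)|$.
Every $H$-immersion contains a cycle, so only $O(n/\log n)$ of them can be edge-disjoint.
Taking $n$ to be a small multiple of $k\log k$ gives the lower bound $\Omega(k\log k)$.
\end{proof}

\end{document}
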